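# A renormalized two-body interaction with root-exponential convergence for one-dimensional few-fermion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renormalized contact interactions accelerate configuration interaction calculations in one dimension, but the reported errors for more than two particles still decay as a power of the number of orbitals, $n$. We construct an explicit Hermitian two-body interaction for harmonically trapped spin-1/2 fermions and prove that its energy error is $O(e^{-c\sqrt n})$. This holds for every fixed particle number, for excited states, and for both signs of the coupling, uniformly up to infinite repulsion. The construction uses the distances between neighboring particles, in which the Hamiltonian has no three-body terms. Observables transform exactly, and densities, kinetic energies and transition matrix elements converge root-exponentially as well. Finally, we show that the trap produces a $\rho^7\ln\rho$ singularity where three fermions meet. As a consequence, no product basis in these distances can improve on the square root in the exponent.

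## I. Introduction

Experiments can prepare a few fermionic atoms in a quasi-one-dimensional trap [1]. A standard tool for describing them is the configuration interaction (CI) method. Its accuracy is limited by the cusps that contact forces produce in the wave function: with $n$ oscillator orbitals, the energy error is of order $n^{-1/2}$ [2].

Renormalized interactions reduce this error [3,4]. Brauneis, Hammer, Reimann and Volosniev [5] compared three of them. The best one, $V_{\rm eff}^{\rm rel+cm}$, reproduces both the relative and the center-of-mass two-body spectrum. They fitted the errors with power laws $n^{-\sigma}$, and the largest exponent they found for an energy is $\sigma\approx2.76$. The transcorrelated method, which uses a non-Hermitian Hamiltonian with three-body terms, also gives power laws. The exponent $\sigma=3$ was observed with plane waves [6], and $\sigma=3/2$ was derived for the relative motion of a trapped pair [7].

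In this work we obtain convergence faster than every power of $n$, with a Hermitian Hamiltonian that contains only one- and two-body terms. The results are proved rather than fitted, and we report no numerical calculations. To the best of our knowledge, no such rate has been established before for this system with $N\ge3$.

Section II introduces the system, and Sec. III constructs the interaction. Section IV presents the results for energies and observables, together with a lower bound on the error. We conclude in Sec. V. The appendices contain the proofs.

## II. Formalism

### A. System

*Hamiltonian.* We consider $N=N_\uparrow+N_\downarrow\ge2$ fermions of equal mass. In oscillator units,

$$H=T+W+g\sum_{i<j}\delta(x_i-x_j),\qquad T=-\frac12\sum_i\partial_{x_i}^2,\qquad W=\frac12\sum_ix_i^2. \tag{1}$$

As usual, $H$ is defined through its quadratic form. Its eigenvalues at fixed $N_\uparrow,N_\downarrow$ are $E_1\le E_2\le\dots$.

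### B. Configuration interaction method

The CI method diagonalizes an operator

$$\sum_{ij}A_{ij}a_i^\dagger a_j+\sum_{ijkl}V_{ijkl}a_i^\dagger a_j^\dagger a_la_k \tag{2}$$

with $n$ orbitals per spin state, in a space of dimension $\binom n{N_\uparrow}\binom n{N_\downarrow}$. Our task is to choose $A$ and $V$, without using the $N$-body solution, so that the low eigenvalues of Eq. (2) approach those of Eq. (1) quickly.

## III. Renormalized interaction

The effective interactions of Refs. [3–5] come from a unitary transformation of the two-body problem. For $N\ge3$ this transformation induces many-body terms, which are dropped. We instead transform the whole $N$-body problem in such a way that no such terms appear.

Several ingredients are known. Product bases in coordinates that turn configuration space into an orthant go back to Pekeris [8]. Describing spinful fermions in the ordered sector is standard at strong repulsion [9]. For one impurity, App. D of Ref. [5] uses relative coordinates to make the interaction a one-body term.

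The closest work is by Yang and Corboz [10], who build on Ref. [11]. They expand infinite, untrapped, spinless gases in Laguerre functions of the gaps between neighbors. The kinetic and contact terms in Eq. (3) below appear there, and convergence is tested numerically.

Our basis functions are those of Kautz [12]. Geometric exponents are known to give root-exponential accuracy in rational approximation [13] and for one-electron orbitals [14]. What is new here is the resulting two-body interaction for trapped spinful fermions, and the upper and lower bounds on its error.

### A. Hamiltonian in gap coordinates

By antisymmetry, a state is determined by its restriction to $x_1<\dots<x_N$. This restriction takes values in the spin space $\mathcal S$, of dimension $\binom N{N_\uparrow}$. Introduce

$$X=N^{-1/2}\sum_ix_i,\qquad r_j=x_{j+1}-x_j>0\quad(1\le j\le N-1).$$

After normalization, this change of representation is unitary. The coordinate $X$ is a decoupled oscillator. The energy of a relative wave function $\psi(r)$ is

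$$h[\psi]=\frac12\sum_{jk}K_{jk}\langle\partial_j\psi,\partial_k\psi\rangle+\frac12\sum_{jk}G_{jk}\langle r_j\psi,r_k\psi\rangle+\frac g2\sum_j\|\psi\|_j^2. \tag{3}$$

Here $\partial_j=\partial/\partial r_j$, and $\|\cdot\|_j$ is the $L^2$ norm on the face $r_j=0$. The factor $1/2$ in the last term arises because two sectors share each face.

The matrix $K_{jk}=\nabla r_j\cdot\nabla r_k$ has $2$ on the diagonal, $-1$ next to it, and zeros elsewhere. Its inverse $G$ has the positive entries $G_{jk}=j(N-k)/N$ for $j\le k$.

The antisymmetric extension of $\psi$ matches across the faces exactly when

$$\Pi_j\psi\big|_{r_j=0}=0, \tag{4}$$

where $\Pi_j$ projects spins $j$ and $j+1$ onto the triplet. The domain of $h$ consists of the $H^1$ functions that obey Eq. (4) and have $r_j\psi\in L^2$.

### B. One-body basis

For each gap we use the space $\mathcal U_m$ spanned by $e^{-\alpha_1r},\dots,e^{-\alpha_mr}$, where

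$$\alpha_k=e^{(k-1)\eta/\sqrt m},\qquad \eta=(N+3)^{-1/4}. \tag{5}$$

We write $\Lambda=\alpha_m$ and $\kappa=2\sum_k\alpha_k$, so that $2\Lambda\le\kappa\le2m\Lambda$.

*Matrix elements.* Let $\phi_k$ be the Gram–Schmidt orthonormalization of these exponentials, with signs such that $b_k=\phi_k(0)\ge0$. The matrix $D_{kl}=\langle\phi_k,\phi_l'\rangle$ is upper triangular with diagonal $-\alpha_k$. Integration by parts gives $D+D^T=-bb^T$. Hence

$$b_k=\sqrt{2\alpha_k},\qquad D_{kl}=-b_kb_l\quad(k<l),\qquad \|D\|\le\kappa. \tag{6}$$

In the same way, the matrices $R^{(p)}$ of $r^p$ obey

$$D^TR^{(p)}+R^{(p)}D=-pR^{(p-1)},\qquad R^{(0)}=1. \tag{7}$$

This system is triangular, so no quadrature or inversion of an overlap matrix is needed.

### C. Effective interaction: $V_{\rm eff}^{\rm gap}$

On $\mathcal S\otimes\mathcal U_m^{\otimes(N-1)}$, Eq. (3) is represented exactly by

$$H_m=\sum_j\Big[D^TD+\tfrac12G_{jj}R^{(2)}+\tfrac g2bb^T\Big]_j-\frac12\sum_{j=1}^{N-2}\big(D_j^TD_{j+1}+D_jD^T_{j+1}\big)+\sum_{j<k}G_{jk}R_j^{(1)}R_k^{(1)}, \tag{8}$$

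where a subscript on a matrix names the gap on which it acts.

Condition (4) selects the kernel $\mathcal V_m$ of

$$Y=\sum_j\Pi_jZ_j,\qquad Z=bb^T/\kappa. \tag{9}$$

The $Z_j$ are commuting projectors. The kernel is therefore easy to list: wherever $Z_j=1$, spins $j$ and $j+1$ form a singlet.

Nonadjacent $\Pi_j$ commute. Adjacent ones obey $\Pi_j+\Pi_{j+1}\ge1/2$, because singlets on adjacent bonds have overlap $1/2$. Thus every nonzero eigenvalue of $Y$ is at least $1/2$.

We denote by $E_\nu(m)$ the Rayleigh–Ritz energies of Eq. (8) on $\mathcal V_m$, with the center-of-mass energies added, in increasing order.

*Second quantization.* To obtain the form (2), set $m=\lfloor n/N\rfloor$ and divide the orbitals into $N$ blocks. Block $j<N$ has $m$ orbitals, which label the functions $\phi_k(r_j)$. The remaining orbitals form block $N$ and label the oscillator states of $X$. A fermion in block $j$ carries the $j$th spin.

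Replace each matrix $M_j$ in Eq. (8) by $\sum_{kl\sigma}M_{kl}a^\dagger_{jk\sigma}a_{jl\sigma}$, and add the oscillator energies in block $N$. Call the result $\hat H$. Likewise, $\Pi_jZ_j$ becomes a nonnegative two-body interaction between blocks $j$ and $j+1$, and their sum is $\hat Y$. With $\hat N_j$ the occupation of block $j$, we define

$$H_{\rm eff}=\hat H+\mu\Big[\hat Y+\frac12\sum_{j=1}^N\hat N_j(\hat N_j-1)\Big],\qquad \mu=(1+|g|)^2\kappa^5. \tag{10}$$

This operator is Hermitian, conserves spin and has the form (2). We call its two-body part $V_{\rm eff}^{\rm gap}$. The kernel of the bracket is $\mathcal V_m$ times the center-of-mass states. In practice one can work directly in $\mathcal V_m$ and avoid the large parameter $\mu$.

## IV. Results

The errors are expressed through

$$\delta_m=m\exp\left[-\frac{\sqrt m}{3(N+3)^{1/4}}\right]. \tag{11}$$

### A. Energy

**Theorem 1.** *Fix $N$, $\nu$ and $g_0\ge0$. There are constants $C$ and $m_0$, depending only on these numbers, such that for all $g\ge-g_0$ and $m\ge m_0$,*

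$$0\le E_\nu(m)-E_\nu\le C\delta_m. \tag{12}$$

*The $\nu$th eigenvalue of $H_{\rm eff}$ on $n$ orbitals, with $m=\lfloor n/N\rfloor$, also differs from $E_\nu$ by at most $C\delta_m$.*

The proof is in Apps. A and B. Its main idea is that each gap can be rescaled separately without changing the domain of Eq. (3). The eigenfunctions are therefore analytic in each $\ln r_j$, with estimates that remain valid where many particles meet. Geometric exponents approximate such functions root-exponentially.

For fixed $N$, an accuracy $\varepsilon$ requires $O(\ln^2(1/\varepsilon))$ orbitals. The space to be diagonalized then has

$$\dim\mathcal V_m\le\binom N{N_\uparrow}m^{N-1}=O\big(\ln^{2N-2}(1/\varepsilon)\big).$$

By comparison, a power law $n^{-\sigma}$ requires a CI space of dimension of order $\varepsilon^{-N/\sigma}$.

The $E_\nu(m)$ are also upper bounds on the exact energies, a property that the renormalized interactions of Ref. [5] lack. The basis does not depend on $g$.

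### B. Transformation of observables

The observables studied in Ref. [5] transform without any truncation.

- The relative parts of $T$ and $W$ are the terms with $D$ and with $R$ in Eq. (8).
- The operator $\sum_{i<j}\delta(x_i-x_j)$, which gives the transition matrix elements, becomes $\frac12\sum_j(bb^T)_j$.
- The density has the Fourier transform $\sum_ie^{iqx_i}$, where $x_i=X/\sqrt N+\sum_j(j/N)r_j-\sum_{j\ge i}r_j$. Each term is a product of one-body matrices. The matrix $M$ of $e^{iqr}$ solves $D^TM+MD+iqM=-bb^T$.

**Theorem 2.** *Fix $g$ and two levels $\nu,\nu'$. Let $O$ be a form bounded with respect to $T+W$. Its matrix element between the corresponding normalized Ritz vectors differs by $O(\sqrt{\delta_m})$ from the matrix element between exact eigenvectors of these levels, with suitable phases and, for degenerate levels, a suitable choice of eigenvectors.*

The hypothesis holds for $T$ and $W$. By the trace inequality it also holds for the transition operator, and for the density uniformly in position.

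### C. Optimality of the rate

For $2+1$ fermions, use polar coordinates $(\rho,\varphi)$ in the relative plane. The identical fermions meet at $\varphi=0,\pi$, and unlike fermions meet at $\varphi=\pm\pi/3,\pm2\pi/3$. Let $f$ be the relative ground state.

**Theorem 3.** *Let $g\ne0$.*

*(i) For $0\le\varphi\le\pi/3$ and $z=\rho e^{i\varphi}\to0$,*

$$f=p+\frac{3\sqrt3\,g^2a}{8960\,\pi}\,{\rm Im}(z^7\ln z)+O(\rho^{15/2}). \tag{13}$$

*Here $p$ is a polynomial of degree at most seven in the Cartesian coordinates. Its lowest term is $a\rho\sin\varphi$, and $a\neq0$.*

*(ii) There is a constant $C$ such that, for every $m\ge1$ and every choice of $m$ basis functions per gap, the variational ground-state energy error is at least $e^{-C\sqrt m}$.*

*(iii) With the first $m$ Laguerre functions of a fixed scale for each gap, this error is not $O(m^{-\sigma})$ for any $\sigma>18$.*

The proof is in App. C. Part (ii) shows that $\sqrt m$ in Eq. (11) cannot be replaced by a faster-growing function. Part (iii) shows that gap coordinates alone are not enough: a single-scale basis, as used for untrapped gases in Ref. [10], converges only algebraically here. Equation (13) is a high-order analog of the Fock logarithms of Coulomb systems [15].

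## V. Conclusions

### A. Summary

We have constructed a two-body interaction with explicit matrix elements whose energies converge as $O(e^{-c\sqrt n})$. Its variational form gives upper bounds on the energies and root-exponentially accurate observables. This replaces the power laws reported for earlier renormalized interactions. For three particles the rate is optimal among product bases in the gaps, up to the constant in the exponent.

### B. Outlook

Our bounds are asymptotic. The constant in the exponent is not optimized, and the prefactor is not computed. A numerical study is needed to find the cutoff at which $V_{\rm eff}^{\rm gap}$ overtakes $V_{\rm eff}^{\rm rel+cm}$. Since matrix elements grow as powers of $\Lambda$, high accuracy will require extended precision.

Unlike $V_{\rm eff}^{\rm rel+cm}$, our interaction depends on $N$, and its two-body form relies on the trap being quadratic. It also relies on the ordering of particles, so two-dimensional systems need a different idea.

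## Appendix A: Regularity of the eigenstates

In Apps. A and B, constants $C$ depend only on $N,\nu,g_0$. For $m\ge\nu$ the center of mass is treated exactly in the lowest $\nu$ levels, so it suffices to study the relative motion. Define

$$\|u\|_*^2=\|u\|^2+\sum_j\big(\|\partial_ju\|^2+\|r_ju\|^2+|g|\,\|u\|_j^2\big).$$

The matrices $K$ and $G$ are positive definite, and $\|u\|_j^2\le2\|u\|\|\partial_ju\|$. Hence there is a $\lambda_0$ such that $h[u]+\lambda_0\|u\|^2$ is equivalent to $\|u\|_*^2$, uniformly in $g\ge-g_0$.

Let $\psi$ be one of the lowest $\nu$ normalized eigenfunctions, with energy $E$. Trial functions that vanish on all faces bound $E$ from above independently of $g$. Therefore $\|\psi\|_*\le C$.

### 1. Decay at large distances

Let $w=\min(\beta r_j,w_0)$ with $\beta,w_0>0$. Testing the eigenvalue equation with $e^{2w}\psi$ gives Agmon's inequality $h[e^w\psi]\le(E+\beta^2)\|e^w\psi\|^2$. For any $L>0$ it follows that

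$$\|e^w\psi\|_*^2\le C_\beta\|e^w\psi\|^2\le C_\beta\big(e^{2\beta L}+L^{-2}\|r_je^w\psi\|^2\big).$$

For large $L$ the last term is absorbed on the left. Letting $w_0\to\infty$, we obtain

$$\|e^{\beta r_j}\psi\|+\|e^{\beta r_j}\partial_j\psi\|\le C_\beta\quad\text{for every }\beta>0. \tag{A1}$$

### 2. Uniform bound on the contact

We claim that

$$g^2\sum_j\|\psi\|_j^2\le C. \tag{A2}$$

For $-g_0\le g\le0$ this follows from the trace inequality.

For $g>0$, let $v$ solve $(T+W)v=E\psi$ in the relative sector, with $v=0$ on its boundary. Odd reflection in the faces turns this into an oscillator equation on $\mathbb R^{N-1}$. Thus $\|v\|_{H^2}\le C$, and so $\|\partial_jv\|_j\le C$.

The tangential derivatives of $v$ vanish on each face. Green's formula and the eigenvalue equation therefore give

$$\frac g2\sum_j\|\psi\|_j^2\le h[\psi-v]=\sum_j\langle\partial_jv,\psi\rangle_j\le C\Big(\sum_j\|\psi\|_j^2\Big)^{1/2},$$

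which proves Eq. (A2).

### 3. Difference quotients

Let $S_t$ shift the argument $r_j$ to $r_j+t$. We claim that, for $0<t\le1$,

$$\|\partial_j\psi-(S_t\psi-\psi)/t\|\le C\sqrt t. \tag{A3}$$

The antisymmetric extension $\Psi$ of $\psi$ obeys

$$(1-\tfrac12\Delta)\Psi=(E+1-W)\Psi-\sum_{i<l}\xi_{il}\,\delta(x_i-x_l),\qquad\xi_{il}=g\Psi|_{x_i=x_l}.$$

By Eqs. (A1) and (A2), the first term on the right and all $\xi_{il}$ have $L^2$ norms at most $C$.

In momentum space, the operator in Eq. (A3) is a multiplier bounded by $C\min(tp^2,|p|)$. After division by $1+p^2/2$, it is at most $C\min(t,1/|p|)$. The first term therefore contributes $O(t^2)$ to the squared norm.

The Fourier transform of each delta term does not depend on the momentum $p_\perp$ normal to its hyperplane. It contributes at most $C\int\min(t^2,p_\perp^{-2})\,dp_\perp=O(t)$. Since the shift maps the sector into itself, Eq. (A3) follows.

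### 4. Complex scaling of one gap

Define $\gamma\in(0,\pi/2)$ by $\sin\gamma=\eta^2$. Because $\eta^4=1/(N+3)$, we can fix an acute angle $\theta>\gamma$ with $\sin^2\theta<\min(1/4,2/N)$.

For real $\zeta$, let $\psi_\zeta=e^{\zeta/2}\psi(\dots,e^\zeta r_j,\dots)$. We show that $\psi_\zeta$ continues analytically to $|{\rm Im}\,\zeta|\le\theta$, with

$$\|\psi_{i\vartheta}\|_*\le C\qquad(|\vartheta|\le\theta). \tag{A4}$$

*Coercivity.* The scaling is unitary and preserves the domain of $h$. The scaled form $h_\zeta$ follows from Eq. (3) by the replacements $\partial_j\to e^{-\zeta}\partial_j$, $r_j\to e^\zeta r_j$ and $\|\cdot\|_j^2\to e^{-\zeta}\|\cdot\|_j^2$.

Write the kinetic term as $\tau_2+\tau_1+\tau_0$, where $\tau_k$ contains $k$ factors $\partial_j$. The Cauchy–Schwarz inequality gives $|p_j|^2\le G_{jj}\,p^\dagger Kp$, and $G_{jj}\le N/4$. Replacing $p_j$ by $tp_j$, we find $(1-2/N)\tau_2t^2+\tau_1t+\tau_0\ge0$ for all real $t$. Hence $|\tau_1|\le\sqrt{1-2/N}\,(\tau_2+\tau_0)$.

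The kinetic part of ${\rm Re}(e^{i\vartheta}h_{i\vartheta})$ is therefore

$$(\tau_2+\tau_0)\cos\vartheta+\tau_1\ge\big(\cos\theta-\sqrt{1-2/N}\big)(\tau_2+\tau_0),$$

and the coefficient on the right is positive. Each trap term is nonnegative and acquires a phase of size at most $3\theta<\pi/2$. The boundary terms acquire the phase $0$ or $\vartheta$. Consequently,

$$\|u\|_*^2\le C\big({\rm Re}\,e^{i\vartheta}h_{i\vartheta}[u]+C\|u\|^2\big). \tag{A5}$$

*Analyticity.* The same estimate holds in a slightly wider strip. There $e^\zeta h_\zeta$ is an analytic family of closed sectorial forms on a fixed domain, with compact resolvents. We can now apply the standard complex-scaling argument [16,17].

The eigenvalues of $h_\zeta$ do not depend on ${\rm Re}\,\zeta$, so they are constant. The Riesz projector of $E$ is then analytic in the strip, and for real $\zeta$ it is the scaled eigenprojector.

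O'Connor's lemma [17] states that if the orbit of a finite-rank projector under a unitary group continues analytically to a strip, then so does the orbit of every vector in its range. Thus $\psi_\zeta$ is analytic and remains an eigenfunction with energy $E$.

*Uniformity.* Equation (A5) gives $\|\psi_{i\vartheta}\|_*\le C\|\psi_{i\vartheta}\|$. Since $\partial_\zeta\psi_\zeta=(r_j\partial_j+\frac12)\psi_\zeta$,

$$\Big|\frac d{d\vartheta}\|\psi_{i\vartheta}\|^2\Big|\le2\|r_j\psi_{i\vartheta}\|\,\|\partial_j\psi_{i\vartheta}\|\le C\|\psi_{i\vartheta}\|^2.$$

Grönwall's inequality proves Eq. (A4). Being locally bounded in $\|\cdot\|_*$, the function $\psi_\zeta$ is analytic in this norm as well.

## Appendix B: Convergence of energies and observables

### 1. Projection error

Let $P_j$ be the $L^2$ projector onto $\mathcal U_m$ in the variable $r=r_j$. We prove that

$$\|(1-P_j)\psi\|\le C/\Lambda. \tag{B1}$$

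*Superposition of exponentials.* Regard $\psi$ as a function of $r$ with values in the Hilbert space of the other variables. By Eq. (A1), the function $F(s)=\int_0^\infty e^{-sr}\partial_r\psi\,dr$ is entire and bounded on every right half-plane.

For ${\rm Re}\,s>0$,

$$e^{\zeta/2}F(e^{-\zeta}s)=\int_0^\infty e^{-sr}\partial_r\psi_\zeta\,dr.$$

This holds for real $\zeta$, and hence throughout the strip. Equation (A4) and the Cauchy–Schwarz inequality then give $\|F(s)\|\le C|s|^{-1/2}$ for $|\arg s|\le(\pi+\gamma+\theta)/2$.

Laplace inversion of $\psi(r)=-\int_r^\infty\partial_r\psi$ gives

$$\psi(r)=\frac1{2\pi i}\int_{{\rm Re}\,s=-1}e^{sr}F(s)\frac{ds}s.$$

The bounds on $F$ allow us to bend the contour to the left. With $z=-s$ and a suitable orientation,

$$\psi(r)=\frac1{2\pi i}\int_\Gamma e^{-zr}F(-z)\frac{dz}z,\qquad\Gamma=\{1+te^{\pm i(\pi/2-\gamma)}:t\ge0\}.$$

On $\Gamma$ we have $|z|\ge1$, ${\rm Re}\,z\ge\eta^2|z|$ and $\|F(-z)\|\le C|z|^{-1/2}$.

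*One exponential.* Let $B(z)=\prod_k(z-\alpha_k)/(z+\alpha_k)$, and consider the function with Laplace transform $B(s)B(z)/(s+z)$.

Since $B(-z)B(z)=1$, partial fractions show that it differs from $e^{-zr}$ by an element of $\mathcal U_m$. It is orthogonal to $\mathcal U_m$ because $B(\alpha_k)=0$. It therefore equals $(1-P_j)e^{-zr}$. As $|B|=1$ on the imaginary axis, its norm is $|B(z)|/\sqrt{2\,{\rm Re}\,z}$. Hence

$$\|(1-P_j)\psi\|\le C\int_\Gamma|B(z)|\,\frac{|dz|}{|z|^2}. \tag{B2}$$

*Size of $B$.* On $\Gamma$,

$$\Big|\frac{z-\alpha}{z+\alpha}\Big|^2\le1-\frac{4\eta^2\alpha|z|}{(|z|+\alpha)^2}\le\exp\Big[-\eta^2\,{\rm sech}^2\Big(\frac12\ln\frac{|z|}\alpha\Big)\Big].$$

The points $\ln\alpha_k$ cover $[0,\ln\Lambda]$ with spacing $\eta/\sqrt m$. For $1\le|z|\le\Lambda$, comparing the sum of this unimodal function with its integral gives

$$\sum_k{\rm sech}^2\Big(\frac12\ln\frac{|z|}{\alpha_k}\Big)\ge\frac{2\sqrt m}\eta\tanh\frac{\ln\Lambda}2-1.$$

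Thus $|B(z)|\le Ce^{-\eta\sqrt m}\le C/\Lambda$ in this range. For $|z|>\Lambda$ we use $|B|\le1$. Inserting both bounds in Eq. (B2) proves Eq. (B1).

### 2. Derivatives and boundary values

Let $P=\prod_jP_j$ and $e=(1-P)\psi$. Equation (B1) gives $\|e\|\le C/\Lambda$.

The range of $P$ is invariant under $\partial_j$ and $S_t$, and $\|S_t\|\le1$. Therefore $\|(1-P)(S_t-1)\psi\|\le2\|e\|$. Equation (A3) with $t=\Lambda^{-2/3}$ now gives

$$\|(1-P)\partial_je\|=\|(1-P)\partial_j\psi\|\le C\Lambda^{-1/3}.$$

It follows that

$$\|e\|_j^2=-2\,{\rm Re}\langle e,(1-P)\partial_je\rangle\le C\Lambda^{-4/3}. \tag{B3}$$

For $u$ in the range of $P$, Eq. (6) implies

$$\|\partial_ju\|\le\kappa\|u\|,\qquad\|u\|_j^2\le\kappa\|u\|^2. \tag{B4}$$

For such $u$, integration by parts gives $\langle u,\partial_je\rangle=-\langle u,e\rangle_j$. Hence $\|P\partial_je\|^2\le\kappa\|e\|_j^2$, and

$$\|\partial_je\|^2\le C\kappa\Lambda^{-4/3}. \tag{B5}$$

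We also need a moment bound. The Laplace transform of $\phi_k$ is

$$\frac{b_k}{s+\alpha_k}\prod_{l<k}\frac{s-\alpha_l}{s+\alpha_l}.$$

Since all $\alpha_l\ge1$, Plancherel's theorem on the line ${\rm Re}\,s=-1/(2m)$ gives $\|e^{r/(2m)}\phi_k\|\le\big(\frac{2m+1}{2m-1}\big)^m\le3$. Thus, on the range of $P$,

$$\|r_j^2u\|\le Cm^{5/2}\|u\|. \tag{B6}$$

### 3. Restoring antisymmetry

The function $P\psi$ need not satisfy Eq. (4). We project it onto a subspace of $\mathcal V_m$ and call the removed part $w$. The total error is then $\chi=e+w$. Take $m$ large enough that $\kappa\ge g_0$.

*Case $g\le\kappa$.* Project onto $\mathcal V_m$. The spectral gap of $Y$, together with Eqs. (4) and (B3), gives

$$\|w\|^2\le2\langle P\psi,YP\psi\rangle=\frac2\kappa\sum_j\|\Pi_je\|_j^2\le C\kappa^{-1}\Lambda^{-4/3}. \tag{B7}$$

Equations (B3) and (B4) then give $|g|\,\|\chi\|_j^2\le C\kappa\Lambda^{-4/3}$.

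*Case $g>\kappa$.* Project onto the common kernel of the $Z_j$, whose elements vanish on all faces. Now $\|w\|^2\le\kappa^{-1}\sum_j\|\psi-e\|_j^2$. By Eqs. (A2) and (B3), the final bound in Eq. (B7) still holds. Moreover, $g\|\chi\|_j^2=g\|\psi\|_j^2\le C/\kappa$.

In both cases $\|\chi\|\le C/\Lambda$. Equations (B4), (B5) and (B7) give $\|\partial_j\chi\|^2\le C\kappa\Lambda^{-4/3}$. Equations (A1) and (B6) give $\|r_j\chi\|^2\le\|\chi\|\|r_j^2\chi\|\le Cm^{5/2}/\Lambda$. Since $\kappa\le2m\Lambda$, we conclude that

$$\inf_{u\in\mathcal V_m}\|\psi-u\|_*^2\le Cm\Lambda^{-1/3}\le C\delta_m. \tag{B8}$$

### 4. Proof of Theorems 1 and 2

*Ritz energies.* The first inequality in Eq. (12) is the variational principle. For the second we use a standard argument, cf. Ref. [18].

Let $(\cdot,\cdot)_h$ be the inner product defined by $h+\lambda_0$, and let $Q$ be the corresponding orthogonal projector onto $\mathcal V_m$. Let $\mathcal E$ be the span of the lowest $\nu$ relative eigenfunctions, and let $E$ be the highest of their energies.

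By Eq. (B8), $\|Qu\|_h^2\ge(1-C\delta_m)\|u\|_h^2$ for $u\in\mathcal E$. Expanding $Qu$ in eigenfunctions and keeping only its part in $\mathcal E$, we obtain

$$(E+\lambda_0)\|Qu\|^2\ge\frac{|(u,Qu)_h|^2}{\|u\|_h^2}\ge(1-C\delta_m)\|Qu\|_h^2.$$

For large $m$ the space $Q\mathcal E$ has dimension $\nu$. The min–max principle now proves Eq. (12).

*The operator $H_{\rm eff}$.* The nonzero eigenvalues of the bracket in Eq. (10) are at least $1/2$. Split a state as $u_0+u_1$, with $u_0$ in the kernel of the bracket and $u_1$ orthogonal to it. Then

$$\langle H_{\rm eff}\rangle\ge\langle u_0,\hat Hu_0\rangle-\frac{4\|\hat H\|^2}\mu\|u_0\|^2+\Big(\frac\mu4-\|\hat H\|\Big)\|u_1\|^2.$$

By Eqs. (B4) and (B6), $\|\hat H\|\le C(1+|g|)\kappa^2$. The last coefficient therefore tends to infinity with $m$, uniformly in $g$. By min–max, the $\nu$th eigenvalue of $H_{\rm eff}$ lies between $E_\nu(m)-C/\kappa$ and $E_\nu(m)$. This completes the proof of Theorem 1.

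*Observables.* We use the eigenvector estimate of Ref. [19], which applies to convergent Ritz approximations of a coercive symmetric form with compact resolvent. It states that, in the energy norm, the distance from a normalized Ritz vector to a suitable normalized exact eigenvector is at most a constant times the best approximation error of that eigenspace.

By Eq. (B8), this distance is $O(\sqrt{\delta_m})$. Boundedness of the form $O$ then gives Theorem 2.

## Appendix C: Triple collision and lower bound

### 1. Expansion of the ground state

Let particles 1 and 2 have the same spin. Put $\bar g=\sqrt2g$ and $\lambda=2E$, where $E$ is the relative ground-state energy. Then

$$\Delta f=(\rho^2-\lambda)f+\frac{\bar g}\rho\sum_i\delta(\varphi-\varphi_i)f, \tag{C1}$$

where the $\varphi_i$ are the four interaction rays.

The function $f$ is odd in $\varphi$. As the Dirichlet ground state on $0<\varphi<\pi$, it is nondegenerate and positive there. It is therefore even about $\varphi=\pi/2$.

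Dividing $f$ by $\exp[g(|x_1-x_3|+|x_2-x_3|)/2]$ removes the delta terms. The quotient solves an elliptic equation with locally bounded coefficients, so it is $C^1$. Hopf's boundary lemma then gives $f=a\rho\sin\varphi+o(\rho)$ with $a>0$.

*Formal solution.* Insert $\sum_{q\ge1}\rho^qu_q(\varphi)$ in Eq. (C1), and write $c_q=u_q(\pi/3)$. On $(0,\pi/2)$ we obtain

$$u_q''+q^2u_q=\bar gc_{q-1}\delta(\varphi-\pi/3)-\lambda u_{q-2}+u_{q-4},\qquad u_q(0)=u_q'(\pi/2)=0. \tag{C2}$$

For odd $q$, this is solvable exactly when the right-hand side is orthogonal to $\sin q\varphi$. We have $u_1=a\sin\varphi$. For $q=3$ the condition holds because $\sin\pi=0$. On $(0,\pi/3)$, $u_3$ equals $-\lambda u_1/8$ plus a multiple of $\sin3\varphi$, so $c_3=-\lambda c_1/8$.

For even $q$, the inverse $L_q=(\partial_\varphi^2+q^2)^{-1}$ exists. Let $\langle L\rangle$ denote the integral kernel of $L$ at $(\pi/3,\pi/3)$. Then

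$$\langle L_q\rangle=-\frac{\sin(q\pi/3)\cos(q\pi/6)}{q\cos(q\pi/2)},\qquad L_pL_q=\frac{L_p-L_q}{q^2-p^2}.$$

In units of $\sqrt3/16$, these formulas give:

| $\langle L_2\rangle$ | $\langle L_4\rangle$ | $\langle L_6\rangle$ | $\langle L_2L_4\rangle$ | $\langle L_4L_6\rangle$ | $\langle L_2L_6\rangle$ | $\langle L_2L_4L_6\rangle$ |
|---|---|---|---|---|---|---|
| $2$ | $-1$ | $0$ | $1/4$ | $-1/20$ | $1/16$ | $3/320$ |

Since $\langle L_6\rangle=0$, the value of $c_5$ is not needed. Equation (C2) yields

$$c_2=\frac{3\bar ga}{16},\qquad c_4=-\frac\lambda{16}c_2,\qquad c_6=\Big(\frac{\lambda^2}{640}+\frac1{32}\Big)c_2.$$

For $l=5$ or $7$, define $y_q=[\bar g\sin(l\pi/3)]^{-1}\int_0^{\pi/2}u_q\sin l\varphi\,d\varphi$. Then $y_1=0$ and

$$(q^2-l^2)y_q=c_{q-1}-\lambda y_{q-2}+y_{q-4}.$$

At $q=l=5$ the right-hand side is $c_4+\lambda c_2/16=0$, so Eq. (C2) is solvable. At $q=l=7$ it is

$$c_6+\frac\lambda{24}c_4+\Big(\frac{\lambda^2}{960}-\frac1{40}\Big)c_2=\frac{c_2}{160}\ne0.$$

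The terms with $\lambda$ cancel, and what remains comes from the trap.

We must therefore add a term $A\rho^7\ln\rho\,\sin7\varphi$, whose Laplacian is $14A\rho^5\sin7\varphi$. Solvability requires

$$14A\,\frac\pi4=\bar g\,\frac{\sqrt3}2\,\frac{c_2}{160},\qquad\text{that is,}\qquad A=\frac{3\sqrt3\,g^2a}{8960\,\pi}.$$

*Remainder.* We use a classical potential estimate, cf. Ref. [20]. Let $s>0$ be noninteger, and let $u$ be continuous near the origin. Suppose that $\Delta u$ is a measure $\omega$ with area density $O(\rho^{s-2})$ and line densities $O(\rho^{s-1})$ on finitely many rays. Then $u$ equals a harmonic polynomial of degree less than $s$, plus $O(\rho^s)$.

To see this, subtract from $u$ the function

$$\frac1{2\pi}\int{\rm Re}\Big[\ln\Big(1-\frac z\zeta\Big)+\sum_{1\le k<s}\frac{(z/\zeta)^k}k\Big]d\omega(\zeta),$$

where the integral runs over a small disk. The difference is harmonic. Splitting the integral at $|\zeta|=2|z|$ shows that it is $O(\rho^s)$.

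Now suppose that the expansion of $f$ holds through degree $q-1$ with remainder $O(\rho^{q-1/2})$. This is true for $q=1$. Subtract also a particular solution of degree $q$, including the logarithm if $q=7$.

By Eqs. (C1) and (C2), the new remainder satisfies the hypothesis above with $s=q+1/2$. Its harmonic polynomial must be homogeneous of degree $q$, and it can be absorbed in $u_q$. Induction up to $q=7$ gives the remainder $O(\rho^{15/2})$.

In the wedge $0<\varphi<\pi/3$, a function that is homogeneous of positive integer degree and has a polynomial Laplacian is itself a polynomial. This applies successively to the terms with $q\le6$. It also applies to the terms of degree seven once $A\,{\rm Im}(z^7\ln z)$ is subtracted. This proves part (i).

### 2. Lower bound for arbitrary product bases

In the wedge, $z=\sqrt{2/3}\,(x+e^{i\pi/3}y)$, where $x$ and $y$ are the two gaps. One spin component of the ground state is a constant multiple of $f(x,y)$. The same component of any trial function is a kernel of rank at most $m$.

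Let $s_k$ denote the $k$th singular value of a kernel. By Schmidt's approximation theorem, the $L^2$ error is at least a constant times $s_{m+1}(f)$. Because the ground state is isolated and nondegenerate, the energy error is at least a constant times $s_{m+1}(f)^2$.

*Reduction to the logarithm.* Let $\Phi={\rm Im}[(x+e^{i\pi/3}y)^7\ln(x+e^{i\pi/3}y)]$ on $(0,1)^2$. By Eq. (13),

$$\epsilon^{-7}f(\epsilon x,\epsilon y)=p_\epsilon+A'\Phi+O(\sqrt\epsilon),\qquad A'\ne0,$$

where $p_\epsilon$ is a polynomial of degree at most seven and hence has rank at most eight. Restricting a kernel cannot increase its singular values, so

$$s_{m+1}(f)\ge\epsilon^8\big(|A'|\,s_{m+9}(\Phi)-C\sqrt\epsilon\big).$$

Choosing $\epsilon$ to be a small multiple of $s_{m+9}(\Phi)^2$ gives $s_{m+1}(f)\ge c\,s_{m+9}(\Phi)^{17}$. It remains to show that $s_m(\Phi)\ge e^{-C\sqrt m}$.

*Singular values of $\Phi$.* Direct differentiation gives

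$$\partial_x^4\partial_y^4\Phi=-\frac{7!\sqrt3}2\,\frac x{x^2+xy+y^2}.$$

Fix a nonzero real $\beta\in C_c^\infty(0,1)$. Consider the $m$-dimensional space of real functions $w(s)=\sum_{k=1}^mw_k\beta(\sqrt m\,s+k)$. They are supported in $(-\sqrt m,0)$ and obey $\|w^{(p)}\|\le C_pm^{p/2}\|w\|$.

Put $u(x)=w(\ln x)/x$ and $v(y)=w(\ln y)$. Then $\|u''''\|$ and $\|v''''\|$ are at most $e^{C\sqrt m}\|w\|$. Integration by parts gives

$$\langle u'''',\Phi v''''\rangle=-\frac{7!\sqrt3}2\iint\frac{w(s)w(t)}{1+2\cosh(s-t)}\,ds\,dt.$$

The convolution kernel has the Fourier transform

$$\frac{2\pi/\sqrt3}{1+2\cosh(2\pi\xi/3)}\ge e^{-2\pi|\xi|/3}.$$

By Jensen's inequality, the double integral is at least

$$\|w\|^2\exp\Big(-\frac{2\pi\|w'\|}{3\|w\|}\Big)\ge e^{-C\sqrt m}\|w\|^2.$$

Thus $\|\Phi v''''\|\ge e^{-C'\sqrt m}\|v''''\|$ on a space of dimension $m$. This proves part (ii).

### 3. Laguerre basis

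The Laguerre space is the limit in which all $\alpha_k$ equal a fixed $\alpha$. Equation (6) then gives $\|D\|\le2\alpha m$.

Suppose that the energy error were $O(m^{-\sigma})$ with $\sigma>18$. There would be approximations $f_m$ in the product space with $\|f-f_m\|=O(m^{-\sigma/2})$. These would satisfy $\|f_{2m}-f_m\|_{H^9}=O(m^{9-\sigma/2})$.

Summing over $m=2^k$ would place $f$ in $H^9$ of the quadrant, so $f$ would be $C^7$ up to the corner. This contradicts the term $\rho^7\ln\rho$ in Eq. (13), and proves part (iii).
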